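\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bg}{\bm g}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\hJ}{\widehat{\mathcal J}}
\newcommand{\dn}[1]{\|#1\|_\diamond}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\TV}{\mathrm{TV}}

\title{Demixing an Arbitrary Number of Nonparametric Densities}
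\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ groups of $N$ samples. Each group is drawn from its own unknown convex combination of $K$ unknown densities on $\R^d$ of smoothness $\beta$. Fan, Ke and Shi (2026) obtained the rate $K(K/(Nn))^{2\beta/(2\beta+d)}$ for the total integrated squared error when $N\ge\log n$ and $K$ is below a small power of $Nn$. They conjectured that for larger $K$ one must pay for not knowing the mixing weights.

We treat every $K\le n$ and every $N\ge2$, and show that the answer depends on the shape of the anchor regions, where a single density is positive. If these regions contain cubes as wide as the optimal bandwidth, the rate above is minimax optimal in the whole range, with no logarithmic loss, so the conjecture fails. If they are arbitrary measurable sets, the conjecture holds: up to logarithmic factors the rate is $K\min\{1,K(Nn)^{-2\beta/(2\beta+d)}\}$. We also determine all intermediate rates up to logarithmic factors. The upper bounds are attained by one estimator, built on a semidefinite program.
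\end{abstract}

\section{Introduction}\label{sec:intro}

Let $g_1,\dots,g_K$ be unknown densities on $\R^d$ and let $\pi_1,\dots,\pi_n\in\R^K$ be unknown probability vectors. We observe independent random variables
\begin{equation}\label{model}
X_{i1},\dots,X_{iN}\ \sim\ f_i=\sum_{k=1}^K\pi_i(k)g_k,\qquad 1\le i\le n,
\end{equation}
and wish to estimate $\bg=(g_1,\dots,g_K)^\top$ under the loss
\[
\cL(\widehat\bg,\bg)=\min_{\sigma}\sum_{k=1}^K\|\hat g_{\sigma(k)}-g_k\|_2^2,
\]
where $\sigma$ runs over permutations. This model describes topics in a space of word embeddings \citep{AGKL} and mutually contaminated samples \citep{KBS}. It is identifiable when the weights have full rank and each $g_k$ has an \emph{anchor region}, on which all the other densities vanish.

Throughout, $\beta$ is the smoothness of the densities and $\gamma=2\beta/(2\beta+d)$. If the weights are known, a weighted kernel density estimator has risk of order $K(K/(Nn))^\gamma$. We call this the \emph{oracle rate}. The main theorem of \citet{FKS} gives the same rate for unknown weights, provided that $K=O((Nn)^{c^*})$ for a certain $c^*<1/4$, that $N\ge\log n$, and that $\log N=O(\log n)$. In their Section 8 they conjecture that the error caused by the unknown weights cannot be neglected when $K$ grows faster. We settle this question.

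\subsection{Why existing approaches need a small $K$}

The estimators of \citet{AGKL} and \citet{FKS} both bin the data and apply a topic modeling algorithm, such as those of \citet{KW} or \citet{BBW}. The first smooths the estimated topic vectors, and is optimal up to a logarithm for $\beta\le1$. The second uses them to weight a kernel estimator, and covers all $\beta$. Its analysis propagates the $\ell^1$ error of the topic matrix, which leaves an additional term of order $K^5\log^2(Nn)/(Nn)$. It also needs each anchor region to contain one of $O(K\log(Nn))$ bins.

Other related results concern different questions. \citet{KBS} prove consistency without a rate. \citet{RVS} prove consistency with two samples per group when each group comes from a single component. \citet{CKT} estimate a low-rank bivariate density rather than its factors.

\subsection{A new estimator}

We do not estimate the topic matrix or select anchors first. Let $Q$ be the matrix that records how often two samples of the same group fall in a given pair of bins. We look for a generalized inverse $Y$ of $Q$ such that $QY$ is entrywise nonnegative. This is a convex problem, and the columns of a solution supply the weights of kernel estimators of the $g_k$. We measure the violation of the constraints in a norm for which neither the sampling error nor the perturbation analysis loses a factor depending on $K$.

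\subsection{The minimax rate}

Let $\Theta_w$ be the class in which every anchor region contains cubes of side $w\in(0,1]$ with total volume bounded below. In $\Theta_0$ the anchor regions are arbitrary sets with volume bounded below. Section~\ref{sec:cond} gives the definitions. Put
\begin{equation}\label{rates}
\phi_1=\Big(\frac K{Nn}\Big)^{\gamma},\qquad
\phi_2=\min\Big\{1,\ \frac{K}{Nn\,w^d},\ \frac{K}{(Nn)^{\gamma}}\Big\}.
\end{equation}
We prove that, for all $1\le K\le n$, $N\ge2$ and $0\le w\le1$,
\begin{equation}\label{main}
cK\Big(\phi_1+\frac{\phi_2}{\log^8(Nn)}\Big)\ \le\ \inf_{\widehat\bg}\sup_{\Theta_w}\E\,\cL(\widehat\bg,\bg)\ \le\ CK(\phi_1+\phi_2).
\end{equation}
When $w$ is at least the optimal bandwidth $(K/(Nn))^{1/(2\beta+d)}$, we have $\phi_2\le\phi_1$. The minimax rate is then exactly the oracle rate, however large $K$ is. When $w=0$ and $K\le(Nn)^\gamma$, the unknown weights cost a factor $K^{d/(2\beta+d)}$, up to logarithms.

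\subsection{Summary, organization and notation}

Our contributions are as follows.
\begin{itemize}
\item For anchor regions that contain cubes, we obtain the exact minimax rate with no restriction on $K$, $N$ or $n$ other than $K\le n$ and $N\ge2$.
\item For thinner anchor regions, we find a second term in the rate and prove that it is necessary, up to a logarithmic factor.
\item The estimator can be computed in polynomial time.
\end{itemize}
Our class differs from that of \citet{FKS} in two respects. We drop a condition on the Gram matrix of the densities, and we require each density to be bounded below on its anchor region. Proposition~\ref{prop:cond} explains why changes of this kind are needed.

Section~\ref{sec:method} defines the estimator and Section~\ref{sec:results} states the results. Sections~\ref{sec:ub} and~\ref{sec:lb} prove the upper and lower bounds, and Section~\ref{sec:disc} lists what remains open. The appendix contains the remaining proofs.

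For a matrix, $\|\cdot\|$ is the spectral norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_1$ is the largest absolute column sum. Recall that $\|A\|^2\le\|A\|_1\|A^\top\|_1$. We write $A\ge0$ for entrywise nonnegativity and $A\succeq0$ for positive semidefiniteness. Matrices indexed by a subset of the bins are extended by zeros. The constants $c,C$ may change from line to line and never depend on $K$, $N$, $n$ or $w$.

\section{Kernel Estimator Weighted by a Generalized Inverse}\label{sec:method}

Cut each group into $\lfloor N/2\rfloor$ disjoint pairs. This gives $S=n\lfloor N/2\rfloor$ independent pairs $(Z_s,Z_s')$. Let $\pi_{(s)}$ be the weight vector of the group of pair $s$, and set
\[
m=\frac SK\ge\frac{Nn}{3K},\qquad \Sigma=\frac Kn\sum_{i=1}^n\pi_i\pi_i^\top=\frac1m\sum_{s=1}^S\pi_{(s)}\pi_{(s)}^\top .
\]
Partition $\R^d$ into a grid of cubic bins $\cB_j$ of side $r\le1$, and let $J(x)$ be the index of the bin containing $x$. Define
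\[
b=r^{-d},\qquad G_{jk}=\int_{\cB_j}g_k,\qquad Q=b\,G\Sigma G^\top .
\]

\subsection{An oracle solution when the anchors are known}

Suppose that $\cA_k$ is a set of bins inside the anchor region of $g_k$, and let
\begin{equation}\label{H}
H_{kj}=\frac{1\{j\in\cA_k\}}{\sum_{i\in\cA_k}G_{ik}} .
\end{equation}
Then $HG=I$. The matrices $U=GH$ and $Y=b^{-1}H^\top\Sigma^{-1}H$ therefore satisfy
\begin{equation}\label{ideal}
U\ge0,\qquad QY=U,\qquad UQ=Q .
\end{equation}
For $j\in\cA_k$, column $j$ of $U$ is proportional to column $k$ of $G$. Likewise, the points $Z_s'$ with weights $Y_{J(Z_s),j}$ form a signed measure whose expectation is proportional to $g_k$. The relations \eqref{ideal} are convex in $(U,Y)$ and do not mention the anchors, so we can try to solve them directly.

\subsection{The semidefinite program}

Draw independent fair coins $\xi_s\in\{0,1\}$. The pairs with $\xi_s=1$ give an unbiased estimator of $Q$:
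\[
\widehat Q_{ij}=\frac bm\sum_s\xi_s\big(1\{Z_s\in\cB_i,Z_s'\in\cB_j\}+1\{Z_s\in\cB_j,Z_s'\in\cB_i\}\big).
\]
Let $\hat\mu=\widehat Q\one$ and $\hJ=\{j:c_0\le\hat\mu_j\le1/c_0\}$, and let $\widetilde Q$ be the restriction of $\widehat Q$ to $\hJ\times\hJ$. For a finite matrix $E$, define
\begin{equation}\label{diamond}
\dn E^2=\sup_{\|\psi_i\|\le1}\sum_j\Big\|\sum_iE_{ij}\psi_i\Big\|^2
=\min\Big\{\sum_iy_i:\ EE^\top\preceq\diag(y)\Big\},
\end{equation}
where the $\psi_i$ are vectors in a Hilbert space. The second equality is semidefinite duality. Let $(U,Y)$ be $\hJ\times\hJ$ matrices that solve
\begin{equation}\label{sdp}
\begin{split}
\text{minimize}\quad&\dn{\widetilde QY-U}^2+\dn{U\widetilde Q-\widetilde Q}^2\\
\text{subject to}\quad&U\ge0,\quad\|U\|_1\le C_0,\quad\|U^\top\|_1\le C_0,\quad0\preceq Y\preceq C_0I,\quad Y_{jj}\le C_0/b .
\end{split}
\end{equation}
By \eqref{diamond} and a Schur complement, this is a semidefinite program. Its size is polynomial in $|\hJ|\le2S$.

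The choice of norm matters. Spreading mass $t$ evenly over $K$ bins changes a column by only $t/\sqrt K$ in Euclidean norm, but changes its normalization by $t$. The norm \eqref{diamond} detects this, and it remains well behaved when the pair counts are sparse.

\subsection{From columns to densities}

Let $\cK$ be a kernel, with the bandwidth included in its definition. For $j\in\hJ$, use the other pairs to compute a function, its mass and a score:
\begin{equation}\label{stage2}
(\hat u_j,\hat\nu_j,\hat t_j)=\frac{2b}m\sum_s(1-\xi_s)\,Y_{J(Z_s),j}\,\big(\cK(\cdot-Z_s'),\ 1,\ b\,1\{Z_s'\in\cB_j\}\big).
\end{equation}
Let $v_j$ be the projection of $\hat u_j/\hat\nu_j$ onto the centered ball of radius $B$ in $L^2$, with $v_j=0$ if $\hat\nu_j\le0$. Let $q=\lceil c_1b\rceil$. Three steps produce the estimator $\widehat\bg$.
\begin{enumerate}
\item \emph{(Screening.)} Keep only the indices $j$ with $\hat t_j\ge\tau/2$.
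\item \emph{(Averaging.)} As long as some $v_j$ is within distance $\rho$ of $q$ functions $v_i$ that belong to no cluster, make these $q$ indices a cluster $T$ and put $z_T=q^{-1}\sum_{i\in T}v_i$.
\item \emph{(Pruning.)} Scan the $z_T$, accepting each one that is farther than $6\rho$ from all those accepted before. Return the first $K$ accepted functions, adding zero functions if there are fewer.
\end{enumerate}
The constants $B,c_0,C_0,c_1,\tau,\rho$ depend only on the constants in the assumptions. They are fixed in Sections~\ref{sec:results} and~\ref{sec:ub}.

\subsection{Comparison with existing estimators}

Several ingredients come from earlier work. Co-occurrence matrices were used to find anchor words by \citet{AGM}. Pairs of distinct samples in a group are the de-biasing device of \citet{FKS}. The relation $UQ=Q$ with $U\ge0$ underlies the linear program of \citet{BRRT}, whose guarantee needs a margin condition and noise of order $1/K$. Our analysis of \eqref{sdp} can be read as a stable version of the description of nonnegative idempotent matrices by \citet{Flor}. The use of a Grothendieck inequality for sparse data follows \citet{GV}.

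\section{Main Results}\label{sec:results}

\subsection{Regularity conditions}\label{sec:cond}

Fix $d\ge1$, $\beta,L>0$ and $a,\kappa\in(0,1)$. Let $\ell$ be the largest integer strictly below $\beta$, and define the Nikol'ski seminorm
\[
|g|_\beta=\max_{D}\ \sup_{t\ne0}\ |t|^{\ell-\beta}\,\|Dg(\cdot+t)-Dg\|_2 ,
\]
where $D$ runs over the weak partial derivatives of order $\ell$.

\begin{assumption}[Smoothness]\label{a:smooth}
$|g_k|_\beta\le L$ for all $k$.
\end{assumption}

\begin{assumption}[Anchors of width $w$]\label{a:anchor}
Each set $S_k=\{x:g_k(x)\ge a,\ g_l(x)=0\text{ for all }l\ne k\}$ has Lebesgue measure at least $a$. If $w>0$, it moreover contains disjoint axis-parallel cubes of side $w$ with total volume at least $a$.
\end{assumption}

\begin{assumption}[Balance]\label{a:balance}
$\lambda_{\min}(\Sigma)\ge\kappa$ and $\max_k\sum_i\pi_i(k)\le\kappa^{-1}n/K$.
\end{assumption}

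Let $\Theta_w$ be the set of parameters satisfying these assumptions. Assumption~\ref{a:balance} is taken from \citet{FKS}, as is Assumption~\ref{a:smooth} when $d=1$. The former forces $K\le n$. The anchor regions in their simulations and in their lower bound contain intervals of constant length, which corresponds to $w\asymp1$. The next result explains why we do not use their remaining conditions as printed.

\begin{proposition}\label{prop:cond}
\begin{itemize}
\item[(a)] Assumption~\ref{a:smooth} implies $\|g_k\|_2\le B$ for a constant $B=B(\beta,d,L)$. Hence the condition $\lambda_{\min}(K^{-1}\int\bg\bg^\top)\ge c$ in Assumption 3 of \citet{FKS} forces $K\le B^2/c$.
\item[(b)] Let $d=1$ and $K=2$. Over the class defined by Assumptions 1--3 of \citet{FKS}, with sufficiently small constants in the last two, the minimax risk is bounded away from zero as $Nn\to\infty$.
\end{itemize}
\end{proposition}

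Part (b) holds because their anchor condition only asks that $g_k>0$ on a set of given measure. Any fixed $\bg$ with that property satisfies Assumption~\ref{a:anchor} with $w=0$ and some $a>0$. We need no separate condition on the Gram matrix, since Assumption~\ref{a:anchor} gives
\begin{equation}\label{sep}
\Big\|\sum_kx_kg_k\Big\|_2\ge a^{3/2}\|x\|\qquad\text{for all }x\in\R^K .
\end{equation}

\subsection{A perturbation bound for the estimator}

Let $\alpha\in(0,1)$. An \emph{$\alpha$-anchor system} is a family of disjoint sets of bins $\cA_1,\dots,\cA_K$ such that
\[
|\cA_k|\ge\alpha b,\qquad \alpha\le bG_{jk}\le1/\alpha\quad\text{for }j\in\cA_k .
\]
These bins need not be exact anchors. We measure their \emph{leakage} by
\[
\Lambda=Kb\|R\|_F^2,\qquad R_{jl}=G_{jl}\,1\{j\in\cA_k\text{ for some }k\ne l\}.
\]

\begin{theorem}\label{thm:pert}
Suppose that Assumptions~\ref{a:anchor} and~\ref{a:balance} hold, that $N\ge2$, and that $\|g_k\|_2\le B$ for all $k$. Let $\cK\in L^2$ satisfy $\int|\cK|\le B$. If the bins admit an $\alpha$-anchor system with leakage $\Lambda$, then
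\[
\E\,\cL(\widehat\bg,\bg)\le C\cE,\qquad
\cE=\sum_{k=1}^K\|g_k*\cK-g_k\|_2^2+\frac Km\big(\|\cK\|_2^2+b\big)+\Lambda .
\]
The constant $C$ and the tuning constants depend only on $(a,\alpha,\kappa,B)$.
\end{theorem}

The terms involving $\cK$ are the bias and variance of the estimator with known weights. The price of not knowing them is $Kb/m+\Lambda$. Since the kernel is arbitrary, the theorem also applies to product kernels with unequal bandwidths.

\subsection{The error from binning the anchor regions}

\begin{lemma}\label{lem:anchor}
There are constants $\alpha,r_0,C>0$, depending only on $(\beta,d,L,a)$, such that the following hold on $\Theta_w$.
\begin{itemize}
\item[(a)] If $r\le w/2$, there is an $\alpha$-anchor system with $\Lambda=0$.
\item[(b)] If $r\le r_0$, there is an $\alpha$-anchor system with $\Lambda\le CK^2r^{2\beta}$.
\end{itemize}
\end{lemma}

Part (b) holds for every $\beta$, although histograms are only first-order accurate. The reason is that a smooth function which vanishes on a fixed fraction of a bin is small on all of it.

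\subsection{The rate of convergence}

Fix a bounded, compactly supported $\cK^0$ with $\int\cK^0=1$ whose moments of orders $1,\dots,\ell$ vanish. Let $B$ be at least $\int|\cK^0|$ and at least the constant in Proposition~\ref{prop:cond}(a). Take
\begin{equation}\label{tuning}
\cK=h^{-d}\cK^0(\cdot/h),\qquad h=\Big(\frac K{Nn}\Big)^{\frac1{2\beta+d}},\qquad r=\max\Big\{\frac w2,\ (Nn)^{-\frac1{2\beta+d}}\Big\}.
\end{equation}

\begin{theorem}\label{thm:upper}
For all $1\le K\le n$, $N\ge2$ and $0\le w\le1$,
\[
\sup_{\Theta_w}\E\,\cL(\widehat\bg,\bg)\le CK(\phi_1+\phi_2),
\]
where $\phi_1,\phi_2$ are defined in \eqref{rates} and $C$ depends only on $(\beta,d,L,a,\kappa)$.
\end{theorem}

If $w\ge2h$, the choice $r=h$ works equally well and needs no knowledge of $w$. Unequal group sizes $N_i\asymp N$ with $N_i\ge2$ are handled by discarding samples.

\subsection{A lower bound}

\begin{theorem}\label{thm:lower}
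There are $a_0,c>0$, depending only on $(\beta,d,L)$, such that for $a\le a_0$, $\kappa\le1/8$, and all $1\le K\le n$, $N\ge2$ and $0\le w\le1$,
\[
\inf_{\widehat\bg}\sup_{\Theta_w}\E\,\cL(\widehat\bg,\bg)\ge cK\Big(\phi_1+\frac{\phi_2}{\log^8(Nn)}\Big).
\]
\end{theorem}

The term $K\phi_1$ is the lower bound of \citet{FKS}, and the second term is new. The two theorems prove \eqref{main} and answer the conjecture.

\begin{corollary}\label{cor}
Let $a\le a_0$, $\kappa\le1/8$, $K\le n$ and $N\ge2$.
\begin{itemize}
\item[(a)] If $w\gtrsim h$, or if $K$ is bounded, the minimax risk over $\Theta_w$ is of exact order $K(K/(Nn))^\gamma$.
\item[(b)] The minimax risk over $\Theta_0$ is of order $K\min\{1,K(Nn)^{-\gamma}\}$, up to a factor $\log^8(Nn)$.
\end{itemize}
\end{corollary}

In particular, the oracle rate is unattainable over $\Theta_0$ when $K\asymp(Nn)^c$, for every $c\in(0,1)$. Some condition on the shape of the anchor regions is therefore necessary for that rate, even when $K$ is a small power of $Nn$.

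\section{Proof of the Minimax Upper Bound}\label{sec:ub}

We prove Theorem~\ref{thm:pert} and then deduce Theorem~\ref{thm:upper}. Until the last paragraph of this section, constants depend only on $(a,\alpha,\kappa,B)$.

\subsection{Preliminaries}

Let $E$ have $p$ nonzero rows. We use three properties of the norm \eqref{diamond}:
\begin{gather}
\max\{\|E\|_F,\|E^\top\one\|\}\le\dn E\le\sqrt p\,\|E\|,\qquad \dn E=\|E^\top\one\|\ \text{ if }E\ge0,\label{N1}\\
\dn{A_1EA_2}\le\|A_1\|_1\,\dn E\,\|A_2\|,\label{N2}\\
\dn E^2\le\frac\pi2\max_{\sigma_i=\pm1}\|E^\top\sigma\|^2 .\label{N3}
\end{gather}
The lower bounds in \eqref{N1} come from taking the $\psi_i$ orthonormal or all equal. The rest of \eqref{N1} and \eqref{N2} is immediate from the definition. Inequality \eqref{N3} is the Grothendieck inequality for the positive semidefinite matrix $EE^\top$ \citep{Nes}.

Let $\eta=\Sigma\one$. Assumption~\ref{a:balance} and $\Sigma\ge0$ give $\kappa\le\eta_k\le1/\kappa$ and $\|\Sigma\|\le1/\kappa$. Put
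\[
\mu=\E\hat\mu=bG\eta,\qquad \mu^0=b(G-R)\eta,\qquad \cA=\textstyle\bigcup_k\cA_k,\qquad c_0=\kappa\alpha/2 .
\]
Then $\sum_j\mu_j=Kb$, and $2c_0\le\mu_j^0\le1/(2c_0)$ for $j\in\cA$. Define
\[
\cJ=\{j:c_0/2\le\mu_j\le2/c_0\},\qquad \cI=\hJ\cap\cJ,\qquad D=\|\hat\mu-\mu\|^2+b\Lambda .
\]
The set $\cJ$ is deterministic and $|\cJ|\le p:=\lceil2Kb/c_0\rceil$. Since $\hat\mu_j$ is a sum of independent terms in $[0,2b/m]$, its variance is at most $2b\mu_j/m$. Thus $\E D\le2b\cE$.

The variable $D$ controls the bins that are wrongly kept or wrongly discarded:
\begin{equation}\label{except}
\|\mu-\mu^0\|^2+\sum_{j\in\hJ\setminus\cJ}(1+\mu_j^2)+|\cA\setminus\cI|\le CD .
\end{equation}
Indeed, $\|\mu-\mu^0\|^2\le b^2\|R\|_F^2\|\eta\|^2\le Cb\Lambda$. For $j\in\hJ\setminus\cJ$ we have $|\hat\mu_j-\mu_j|\ge c(1+\mu_j)$. For $j\in\cA\setminus\cI$ we have either $|\hat\mu_j-\mu_j^0|\ge c_0$ or $\mu_j-\mu_j^0\ge1$.

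We compare the data with a reference model that has exact anchors. Let $\bar G$ be $G-R$ with the rows outside $\cI\cup\cA$ set to zero, let $\bar Q=b\bar G\Sigma\bar G^\top$, and define $H$ by \eqref{H}. The definitions give
\begin{equation}\label{ref}
\begin{gathered}
H\bar G=I,\qquad\|H\|_1\le\alpha^{-2},\qquad\|H^\top\|_1\le b/\alpha,\qquad\|H\|^2\le Cb,\\
\|\bar G\|_1\le1,\qquad\|\bar G^\top\|_1\le C/b,\qquad\|\bar G\|^2\le C/b .
\end{gathered}
\end{equation}
We write $P$ and $P_\cI$ for the coordinate projections onto $\hJ$ and $\cI$.

\subsection{The error in the pair counts}

\begin{lemma}\label{lem:Delta}
The variable $\Delta=\dn{\widetilde Q-\bar Q}$ satisfies $\E\Delta^2\le Cb\cE$.
\end{lemma}

\begin{proof}
Write $\widetilde Q-\bar Q=E_1-E_2+E_3+E_4$, where
\[
E_1=\widetilde Q-P_\cI\widehat QP_\cI,\quad E_2=\bar Q-P_\cI\bar QP_\cI,\quad E_3=P_\cI(Q-\bar Q)P_\cI,\quad E_4=P_\cI(\widehat Q-Q)P_\cI .
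\]
The matrices $E_1$ and $E_2$ are symmetric and nonnegative, with column sums at most $C$. Each nonzero entry has an index in $\hJ\setminus\cJ$ or in $\cA\setminus\cI$, respectively. By \eqref{except} their entries sum to at most $CD$. Hence $\dn{E_1}^2+\dn{E_2}^2\le CD$ by \eqref{N1}.

Next, $E_3=bP_\cI(R\Sigma G^\top+\bar G\Sigma R^\top)P_\cI$ and $\|P_\cI G\|^2\le C/b$. So $\dn{E_3}^2\le p\|E_3\|^2\le Cpb\|R\|_F^2\le Cb\Lambda$.

For $E_4$ we separate light and heavy coordinates, in the manner of \citet{FO}. By \eqref{N3} it suffices to bound $\sigma^\top(\widehat Q-Q)u$ over $\sigma,u$ supported in $\cI$ with $\|\sigma\|_\infty\le1$ and $\|u\|\le1$. Let $\lambda=\sqrt{m/(pb)}$. The coordinates of $u$ that exceed $\lambda$ in absolute value have $\ell^1$ norm at most $1/\lambda$. Since $\hat\mu_j+\mu_j\le C$ on $\cI$, they contribute at most $C/\lambda=C\sqrt{pb/m}$.

The other coordinates form a vector in $\mathcal U=\{u\in\R^\cJ:\|u\|\le1,\ \|u\|_\infty\le\lambda\}$. Fix $u\in\mathcal U$ and $\sigma\in\{\pm1\}^\cJ$. Then $\sigma^\top\widehat Qu$ is a sum of independent terms bounded by $2b\lambda/m$, with total variance at most $(2b/m)\sum_ju_j^2\mu_j\le Cb/m$. By Bernstein's inequality, with probability at least $1-2e^{-x}$,
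\[
|\sigma^\top(\widehat Q-Q)u|\le C\big(\sqrt{xb/m}+xb\lambda/m\big).
\]
In the norm whose unit ball is $\mathcal U$, the set $\mathcal U$ has a $\frac12$-net of at most $5^p$ points. The supremum over $\sigma\in[-1,1]^\cJ$ and $u\in\mathcal U$ is at most twice the maximum over sign vectors and this net. Take a union bound over these $10^p$ pairs and integrate the tail. This gives
\[
\E\dn{E_4}^2\le C\big(pb/m+(pb\lambda/m)^2\big)\le CKb^2/m\le Cb\cE .\qedhere
\]
\end{proof}

\subsection{The structure of the solution}

Let $(U,Y)$ solve \eqref{sdp}, and define
\[
\Phi=HU\ge0,\qquad V=\Phi\bar G\ge0,\qquad\epsilon_k=|V_{kk}-1|+\sum_{l\ne k}V_{lk}.
\]

\begin{lemma}\label{lem:sdp}
If $C_0$ is a sufficiently large constant, then
\[
\dn{b\Sigma\bar G^\top Y-\Phi}\le C\Delta\qquad\text{and}\qquad\sum_k\epsilon_k^2\le C\Delta^2/b .
\]
\end{lemma}

\begin{proof}
Let $U^*=\bar GH$ and $Y^*=b^{-1}H^\top\Sigma^{-1}H$, so that $\bar QY^*=U^*$ and $U^*\bar Q=\bar Q$. By \eqref{ref}, the pair $(PU^*P,PY^*P)$ is feasible when $C_0$ is large. Its two residuals are
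\[
P(\widetilde Q-\bar Q)Y^*P\qquad\text{and}\qquad P(U^*-I)(\widetilde Q-\bar Q).
\]
By \eqref{N2}, the optimal value is therefore at most $C\Delta^2$. The constraints and \eqref{N2} then give
\[
\dn{\bar QY-U}+\dn{U\bar Q-\bar Q}\le C\Delta .
\]
Now use the identities
\[
b\Sigma\bar G^\top Y-\Phi=H(\bar QY-U),\qquad V-I=b^{-1}H(U\bar Q-\bar Q)H^\top\Sigma^{-1}.
\]
The first proves the first claim, and the second gives $\dn{V-I}\le C\Delta/\sqrt b$. Finally, $\epsilon_k\le2|V_{kk}-1|+|((V-I)^\top\one)_k|$, so $\|\epsilon\|\le3\dn{V-I}$ by \eqref{N1}.
\end{proof}

The targets of the statistics \eqref{stage2} are
\[
u_j=\sum_k\Phi_{kj}g_k,\qquad\nu_j=\sum_k\Phi_{kj},\qquad t_j=b\sum_k\bar G_{jk}\Phi_{kj}.
\]
When $\nu_j>0$, let $\omega_j$ be the probability vector with $\omega_j(k)=\Phi_{kj}/\nu_j$. Because $\Phi$ and $\bar G$ are nonnegative, no cancellation can occur in $V$. The next lemma uses this to show that columns with a large score are, on average, close to multiples of coordinate vectors.

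\begin{lemma}\label{lem:struct}
There are constants $\tau,\tau',c_1\in(0,1)$ and sets $\cD_1,\dots,\cD_K\subset\hJ$ with $|\cD_k|\le Cb$ such that:
\begin{itemize}
\item[(a)] $\nu_j\ge\tau'$ and $\omega_j(k)\ge\tau'$ for $j\in\cD_k$, and $\sum_{j\in\cD_k}(1-\omega_j(k))\le Cb\epsilon_k$;
\item[(b)] every $j$ with $t_j\ge\tau/4$ belongs to some $\cD_k$;
\item[(c)] if $\epsilon_k\le1/2$, then at least $2c_1b$ indices $j\in\cD_k$ have $t_j\ge\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{ref} and the constraints, there is a constant $C_1\ge1$ such that
\[
b\sum_k\bar G_{jk}\le C_1,\qquad\sum_k\Phi_{kj}\le C_1,\qquad\sum_j\Phi_{kj}\le C_1b .
\]
Put $x_{jk}=b\bar G_{jk}\Phi_{kj}\le C_1^2$. The Cauchy--Schwarz inequality gives $\sum_k\sqrt{x_{jk}}\le C_1$ and $\sum_j\sqrt{x_{jk}}\le b\sqrt{C_1}$. Define
\[
\tau=\frac1{16C_1},\quad\tau_1=\Big(\frac\tau{4C_1}\Big)^2,\quad\tau'=\frac{\tau_1}{C_1^2},\quad c_1=\frac1{8C_1^2},\quad\cD_k=\{j:x_{jk}\ge\tau_1\}.
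\]
For $j\in\cD_k$, both $b\bar G_{jk}$ and $\Phi_{kj}$ are at least $\tau_1/C_1$. This gives $|\cD_k|\le Cb$ and the first two bounds in (a). It also gives $1-\omega_j(k)\le Cb\bar G_{jk}\sum_{l\ne k}\Phi_{lj}$, and summing over $j$ completes the proof of (a).

Part (b) follows from $t_j=\sum_kx_{jk}\le C_1\max_k\sqrt{x_{jk}}$.

For (c), we have $\sum_jx_{jk}=bV_{kk}\ge b/2$. The terms below $\tau$ contribute at most $b\sqrt{\tau C_1}=b/4$. So at least $b/(4C_1^2)$ terms satisfy $x_{jk}\ge\tau\ge\tau_1$.
\end{proof}

\subsection{The error in the kernel estimates}

Let $\delta_j^2=\|\hat u_j-u_j\|_2^2+(\hat\nu_j-\nu_j)^2+(\hat t_j-t_j)^2$ for $j\in\hJ$.

\begin{lemma}\label{lem:delta}
$\E\sum_j\delta_j^2\le Cb\cE$.
\end{lemma}

\begin{proof}
Condition on the coins and on the pairs with $\xi_s=1$. This fixes $(U,Y)$ and leaves the other pairs independent. The constraints give $|Y_{ij}|\le C_0/b$ and $\sum_jY_{ij}^2\le C_0Y_{ii}\le C/b$. Since $\sum_s\mathbb P(Z_s\in\cB_i)=m\mu_i/b$, the conditional variances of the statistics \eqref{stage2} sum to at most
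\[
\frac{4b}m(\|\cK\|_2^2+1)\sum_{i,j}\mu_iY_{ij}^2+\frac{Cb}m\sum_j\mu_j\le Cb\cE .
\]
The conditional mean of \eqref{stage2} is $\sum_k\Psi_{kj}(g_k*\cK,1,bG_{jk})$, where
\[
\Psi=b\Sigma_2G^\top Y,\qquad\Sigma_2=\frac2m\sum_s(1-\xi_s)\pi_{(s)}\pi_{(s)}^\top .
\]
Entrywise $0\le\Sigma_2\le2\Sigma$, and hence $|\Psi_{kj}|\le C$.

Let $F=P(G-\bar G)\ge0$. The entry $b(F\eta)_j$ equals $\mu_j-\mu_j^0$ for $j\in\cI$ and is at most $\mu_j$ for $j\in\hJ\setminus\cJ$. So $\|bF\eta\|^2\le CD$ by \eqref{except}. We decompose
\begin{equation}\label{Psi}
\Psi-\Phi=b\Sigma_2F^\top Y+b(\Sigma_2-\Sigma)\bar G^\top Y+(b\Sigma\bar G^\top Y-\Phi).
\end{equation}
Consider the deterministic vectors $\psi_k=(g_k*\cK,1,e_k)\in L^2\oplus\R\oplus\R^K$, where $e_k$ is a coordinate vector. Their norms are at most $C$, so $\|E\|_\psi^2:=\sum_j\|\sum_kE_{kj}\psi_k\|^2\le C\dn E^2$.

By \eqref{N1} and \eqref{N2}, the first term of \eqref{Psi} has $\diamond$-norm at most $C_0b\|F\Sigma_2\one\|\le C\sqrt D$. The third has $\diamond$-norm at most $C\Delta$, by Lemma~\ref{lem:sdp}. For the second, $\|b\bar G^\top Y\|^2\le Cb$, and the independence of the coins gives
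\[
\E\|\Sigma_2-\Sigma\|_\psi^2=\frac1{m^2}\sum_s\|\pi_{(s)}\|^2\,\Big\|\sum_k\pi_{(s)}(k)\psi_k\Big\|^2\le\frac{CK}m .
\]
Together with Lemma~\ref{lem:Delta}, these bounds yield $\E\|\Psi-\Phi\|_\psi^2\le Cb\cE$.

The second coordinate of $\psi_k$ now controls the conditional bias of $\hat\nu_j$. The first controls that of $\hat u_j$, up to the term
\[
\sum_j\Big\|\sum_k\Phi_{kj}(g_k*\cK-g_k)\Big\|_2^2\le\|\Phi\|^2\sum_k\|g_k*\cK-g_k\|_2^2\le Cb\cE .
\]
The conditional bias of $\hat t_j$ is $b\sum_k(\Psi-\Phi)_{kj}\bar G_{jk}+b\sum_k\Psi_{kj}F_{jk}$. Its absolute value is at most $C\|(\Psi-\Phi)e_j\|+Cb(F\eta)_j$. The squares therefore sum to at most $C\|\Psi-\Phi\|_\psi^2+CD$.
\end{proof}

\subsection{Rounding, and proofs of Theorems~\ref{thm:pert} and~\ref{thm:upper}}

Set $\rho=a^{3/2}\tau'/20$ and $W=\sum_k\epsilon_k^2+b^{-1}\sum_j\delta_j^2$.

\begin{lemma}\label{lem:round}
For every realization of the data, $\cL(\widehat\bg,\bg)\le CW$.
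\end{lemma}

\begin{proof}
Call $j$ \emph{accurate} if $\delta_j\le\delta_0$, where $\delta_0\le\min\{\tau/4,\tau'/2\}$ is a small constant. An accurate index that survives screening has $t_j\ge\tau/4$, so it lies in some $\cD_k$. For an accurate $j\in\cD_k$ we have $\nu_j\ge\tau'$. Hence, if $\delta_0$ is small enough,
\begin{equation}\label{acc}
\Big\|v_j-\sum_l\omega_j(l)g_l\Big\|_2\le C\delta_j\le\rho/4,\qquad\|v_j-g_k\|_2\le C\delta_j+2B(1-\omega_j(k)).
\end{equation}
Let $e(z)=\min_k\|z-g_k\|_2$.

\emph{Step 1: $\sum_Te(z_T)^2\le CW$.}
Put $\delta_T^2=q^{-1}\sum_{j\in T}\delta_j^2$, so that $\sum_T\delta_T^2\le CW$. Let $T^\circ$ be the set of accurate indices in $T$. If $|T^\circ|<q/2$, then $e(z_T)\le2B\le C\delta_T$.

Suppose that $|T^\circ|\ge q/2$. By \eqref{sep} and \eqref{acc}, any $i,j\in T^\circ$ satisfy $\|\omega_i-\omega_j\|\le\tau'/2$. So if $\cD_l$ meets $T^\circ$, then $\omega_j(l)\ge\tau'/2$ for all $j\in T^\circ$. There are at most $2/\tau'$ such $l$. One of them, $k=k(T)$, therefore has $|T^\circ\cap\cD_k|\ge\tau'q/4$. There are two cases.
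\begin{itemize}
\item If some $\cD_l$ with $l\ne k$ also meets $T^\circ$, then $1-\omega_j(k)\ge\tau'/2$ on $T^\circ\cap\cD_k$. Lemma~\ref{lem:struct}(a) gives $\epsilon_k\ge c$, and $e(z_T)\le2B\le C\epsilon_k$.
\item Otherwise $T^\circ\subset\cD_k$. Average \eqref{acc} over $T^\circ$, and use $\|v_j-g_k\|_2\le2B\le C\delta_j$ on $T\setminus T^\circ$. Lemma~\ref{lem:struct}(a) gives $e(z_T)\le C(\delta_T+\epsilon_k)$.
\end{itemize}
The clusters are disjoint and $|\cD_k|\le Cb$, so each $k$ equals $k(T)$ for at most $C$ clusters. Summing over $T$ proves the claim.

\emph{Step 2: all but $CW$ of the $g_k$ are within $3\rho$ of some $z_T$.}
Discard the $k$ for which $\epsilon_k$ exceeds a small constant $\epsilon_0\le1/2$. Also discard those for which $\cD_k$ contains more than $c_1b/2$ inaccurate indices. Each $j$ lies in at most $1/\tau'$ of the sets $\cD_k$, so at most $CW$ values of $k$ are discarded.

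Fix a remaining $k$. If $\epsilon_0$ is small, Lemma~\ref{lem:struct}(a) shows that at most $c_1b/2$ indices of $\cD_k$ have $1-\omega_j(k)>\rho/(8B)$. By Lemma~\ref{lem:struct}(c) and \eqref{acc}, at least $c_1b$ indices, and hence at least $q$, survive screening and satisfy $\|v_j-g_k\|_2\le\rho/2$. These functions are within $\rho$ of one another. When averaging stops, one of them must thus belong to a cluster $T$, and then $\|z_T-g_k\|_2\le3\rho$.

\emph{Step 3: pruning.}
Call $z_T$ \emph{good} if $e(z_T)\le3\rho$ and \emph{bad} otherwise. By Step 1, at most $CW$ are bad. By \eqref{sep}, the $g_k$ are more than $18\rho$ apart. At most one good function is accepted near each $g_k$, so at most $K+CW$ functions are accepted.

Each $g_k$ covered by Step 2 is within $9\rho$ of an accepted function, and no function is within $9\rho$ of two different $g_k$. Hence at least $K-CW$ good functions are accepted. Keeping only the first $K$ accepted functions loses at most $CW$ of these. Match each good function that is returned to its nearest $g_k$, and match the rest arbitrarily. The loss is at most $\sum_Te(z_T)^2+4B^2\cdot CW\le CW$.
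\end{proof}

Lemmas~\ref{lem:Delta}, \ref{lem:sdp} and~\ref{lem:delta} give $\E W\le C\cE$. With Lemma~\ref{lem:round}, this proves Theorem~\ref{thm:pert}.

For Theorem~\ref{thm:upper}, note first that $\cL\le4B^2K$ always holds. So we may assume that $(Nn)^{-1/(2\beta+d)}\le r_0$ and ignore the entry $1$ in $\phi_2$. With the choices \eqref{tuning}, the bias bound \eqref{bias} shows that the kernel terms of $\cE$ are at most $CK(h^{2\beta}+1/(mh^d))\le CK\phi_1$. Moreover,
\[
\frac{Kb}m\le CK\min\Big\{\frac K{Nn\,w^d},\ \frac K{(Nn)^\gamma}\Big\}.
\]
If $r=w/2$, Lemma~\ref{lem:anchor}(a) gives $\Lambda=0$. Otherwise, Lemma~\ref{lem:anchor}(b) gives $\Lambda\le CK^2(Nn)^{-\gamma}$, and this is of the order of the right-hand side above. Theorem~\ref{thm:upper} follows. \qed

\section{Proof of the Minimax Lower Bound}\label{sec:lb}

In this section, constants depend only on $(\beta,d,L)$. Take a smooth, compactly supported density that is constant on a cube of side $3$ and has seminorm at most $L/2$. Such a density exists by dilation. Let $v>0$ be its value on the cube. Let $\varphi_1,\dots,\varphi_K,\psi_1,\dots,\psi_K$ be translates of it with disjoint supports, and put $a_0=\min\{v/4,4^{-d-1}\}$.

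Fix a smooth $\chi:\R^d\to[0,1]$, supported in $(0,1)^d$ and equal to $1$ on $[1/4,3/4]^d$. Suppose that $\chi_j$ are differences of two translates of $\chi(\cdot/\varrho)$, and that all these translates have disjoint supports. Then
\begin{equation}\label{bumps}
\Big|\sum_jx_j\chi_j\Big|_\beta\le C\varrho^{d/2-\beta}\|x\| .
\end{equation}
Indeed, an increment by $y$ of a derivative of order $\ell$ has $L^2$ norm at most $C\varrho^{d/2-\ell}\|x\|\min\{1,|y|/\varrho\}$.

Assign a type $k\le K$ to each group, so that the number $n_k$ of groups of type $k$ lies in $[n/(2K),2n/K]$. A group of type $k$ will have weights $ye_k+(1-y)\one/K$ for some $y\in[1/2,1]$. Then $\Sigma=A\diag(Kn_k/n)A$ with $A=yI+(1-y)\one\one^\top/K$, so Assumption~\ref{a:balance} holds for $\kappa\le1/8$.

\subsection{The oracle term}

This part is standard and follows the idea of \citet{FKS}. We include it because our class and loss differ from theirs. Take $y=1$, $1/\varrho=\lceil1/h\rceil$ and $t=c\varrho^\beta$. Choose three disjoint unit cubes on which $\varphi_k=v$. Divide the first two into subcubes of side $\varrho$, and pair these up to form $\varrho^{-d}$ functions $\chi_{kj}$. Let
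\[
g_k=\varphi_k+t\sum_j\theta_{kj}\chi_{kj},\qquad\theta_{kj}\in\{0,1\}.
\]
For small $c$ these parameters lie in $\Theta_w$, by \eqref{bumps} and because the third cube is an anchor.

The function $\cL^{1/2}$ is a pseudometric, so we may restrict attention to estimators with values in this family, at the cost of a factor $4$. Within the family the identity permutation is optimal, since different components have disjoint supports. Changing one $\theta_{kj}$ contributes at least $ct^2\varrho^d$ to the loss. The corresponding Kullback--Leibler divergence is at most $C(Nn/K)t^2\varrho^d\le C$. Assouad's lemma \citep[Theorem 2.12]{Tsy} gives a risk of at least $cKt^2\ge cK\phi_1$.

\subsection{The cost of thin anchors}

We compare two priors with many equal moments, a method due to \citet{LNS}; see also \citet{CL}. Under one prior, each density spreads a little mass over the territory of all the others. This mass vanishes on a fine random pattern, which serves as the anchor region. Under the other prior, the same mass is explained by the weights. The priors need atoms of constant mass at different left endpoints.

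\begin{lemma}\label{lem:moments}
For each integer $M\ge2$ there are probability measures $\Gamma_0$ on $[0,M^4]$ and $\Gamma_1$ on $[1,M^4]$ with the following properties. Their moments of order less than $M$ agree, $\Gamma_\iota(\{\iota\})\ge3/7$ for $\iota=0,1$, and their second moments are bounded by an absolute constant.
\end{lemma}

\begin{proof}
For $0\le i\le M$, let $y_i=\prod_{0\le j\le M,\,j\ne i}(i^4-j^4)^{-1}$. These are the weights of a divided difference. Their signs alternate, and $\sum_iy_ii^{4l}=0$ for $0\le l<M$. For $i\ge1$,
\[
\frac{|y_i|}{|y_0|}=\prod_{1\le j\le M,\,j\ne i}\frac{j^2}{|j^2-i^2|}\cdot\frac{j^2}{j^2+i^2}\le\frac{2(M!)^2}{(M-i)!\,(M+i)!}\,2^{-(i-1)}\le2^{2-i}.
\]
The same product shows that $|y_1|\ge|y_0|$. Let $\Gamma_0$ and $\Gamma_1$ put mass proportional to $|y_i|$ at $i^4$, for even and odd $i$ respectively. The two normalizing constants are equal and lie between $|y_0|$ and $\frac73|y_0|$. All the claims follow.
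\end{proof}

Let $\varrho_*=\max\{2w,(Nn)^{-1/(2\beta+d)}\}$, so that $\phi_2\asymp\min\{1,K/(Nn\varrho_*^d)\}$. If $K=1$, or if $\varrho_*^{-d}<2^{d+4}\log(20K)$, then $\phi_2/\log^8(Nn)\le C\phi_1$ and there is nothing to prove. Otherwise set
\[
1/\varrho=\lfloor1/\varrho_*\rfloor,\qquad M=\lceil C\log(Nn)\rceil,\qquad t^2=cM^{-8}\min\Big\{1,\frac K{Nn\varrho^d}\Big\},
\]
with $C$ large and $c$ small. Then $\varrho^{-d}\ge16\log(20K)$, $tM^4\le v/8$ and $t^2\le cK\varrho^{2\beta}$. It suffices to prove that the risk is at least a constant times $Kt^2$.

\emph{The two priors.}
Choose disjoint unit cubes $D_k,E_k$ on which $\varphi_k=v$, and a unit cube $D_k'$ on which $\psi_k=v$. Pair each subcube of $D_k$ of side $\varrho$ with one of $D_k'$, and call the union of such a pair a \emph{block}. There are $K\varrho^{-d}\le(Nn)^2$ blocks. For block $j$, let $\chi_j$ be the rescaled bump in the first subcube minus the one in the second. Write $\varphi=\sum_k\varphi_k$ and $\psi=\sum_k\psi_k$.

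Under hypothesis $\iota\in\{0,1\}$, draw the $\theta_j$ independently from $\Gamma_\iota$ and put
\[
g_k=\lambda_\iota\varphi_k+\frac1K\Big[\Big(\frac12-\lambda_\iota\Big)\varphi+\frac12\psi+t\sum_j(\theta_j-1)\chi_j\Big],\qquad\lambda_0=\frac12-\frac tv,\quad\lambda_1=\frac12 .
\]
Take $y=1/(4\lambda_\iota)\in[1/2,2/3]$. The bracket is nonnegative: on $D_k$ because $\theta_j\ge\iota$, and on $D_k'$ because $tM^4\le v/8$. So each $g_k$ is a density.

If $\theta_j=\iota$, the bracket vanishes on the cube of side $\varrho/2\ge w$ where $\chi_j=1$. When this cube lies in $D_k$, it is therefore contained in $S_k$. By Hoeffding's inequality, with probability at least $1-K\exp(-\varrho^{-d}/16)\ge0.95$, every $D_k$ has $\theta_j=\iota$ for at least a quarter of its subcubes. Assumption~\ref{a:anchor} then holds for $a\le a_0$.

By Markov's inequality, $\sum_j(\theta_j-1)^2\le CK\varrho^{-d}$ with probability at least $0.95$. In that case \eqref{bumps} gives $|g_k|_\beta\le L/2+Ct\varrho^{-\beta}/\sqrt K\le L$. Thus each prior gives probability at least $0.9$ to $\Theta_w$.

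\emph{Separation.}
On $E_k$, hypothesis $0$ gives $g_k=v/2-t+t/K$. On the same cube, hypothesis $1$ gives $g_k=v/2$ and $g_l=0$ for $l\ne k$. Since $K\ge2$, any two parameters drawn from the two priors satisfy $\cL\ge Kt^2/4$.

\emph{Indistinguishability.}
Under both hypotheses, a group of type $k$ has density
\[
f_k^0+\frac tK\sum_j(\theta_j-1)\chi_j,\qquad f_k^0=\frac14\varphi_k+\frac1K\Big(\frac14\varphi+\frac12\psi\Big),
\]
and $f_k^0\ge v/(4K)$ on every block. Label each observation by the block that contains it, if there is one. Since $\int\chi_j=0$, the law of the labels depends on neither $\iota$ nor $\theta$. Given the labels, different blocks are independent, and the unlabeled observations have the same law under both hypotheses. The total variation distance between the two laws of the data is thus at most $\sum_j\E\,\TV_j$, where $\TV_j$ is the conditional distance for block $j$.

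Take as reference law the one with all $\theta_j=1$. Given the labels, the likelihood ratio for block $j$ is $\prod_o(1+(\theta_j-1)\zeta_o)$, where $o$ runs over the observations in the block. Here $\zeta_o=t\chi_j(X_o)/(Kf_k^0(X_o))$ for an observation $X_o$ of type $k$. Under the reference law, the $\zeta_o$ are conditionally independent and centered. Let $\sigma_o^2$ be the conditional variance of $\zeta_o$, with $\sigma_o^2=0$ if $X_o$ is outside the block.

Expand the product into orthogonal terms and integrate against $\Gamma_0-\Gamma_1$. The terms of degree less than $M$ cancel, and $|\theta_j-1|\le M^4$. Hence
\[
\TV_j^2\le\sum_{|O|\ge M}M^{8|O|}\prod_{o\in O}\sigma_o^2,
\]
where $O$ runs over sets of observations. The $\sigma_o^2$ are independent, and $\E\sigma_o^2\le8t^2\varrho^d/(vK)$. For small $c$, it follows that
\[
\E\,\TV_j^2\le\sum_{l\ge M}\frac1{l!}\Big(\frac{8M^8Nn\,t^2\varrho^d}{vK}\Big)^l\le\frac2{M!}.
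\]
The total variation distance is therefore at most $(Nn)^2\sqrt{2/M!}\le0.1$.

\emph{Conclusion.}
Given an estimator, choose the hypothesis whose support is nearer to it in $\cL^{1/2}$. The two error probabilities of this test sum to at least $0.9$, and an error implies $\cL\ge Kt^2/16$. Parameters outside $\Theta_w$ account for at most $0.2$ of this sum. So some parameter in $\Theta_w$ has $\mathbb P(\cL\ge Kt^2/16)\ge0.35$. This proves Theorem~\ref{thm:lower}. \qed

\section{Discussion}\label{sec:disc}

When the anchor regions are at least as wide as the bandwidth, unknown weights cost only a constant factor, for any number of densities and with as few as two samples per group. For thinner anchor regions they cost a power of $K$. In that regime our bounds differ by a factor of at most $\log^8(Nn)$, and we have not determined the exact logarithmic order. Estimators based on polynomial approximation may gain a logarithmic factor there, as they do for other nonsmooth functionals \citep{CL}.

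The estimator uses $K$, $\beta$ and the constants of the class, and we have not studied adaptation to them. The tuning constants given by the proof are conservative, so a practical implementation would have to calibrate them.

\appendix
\section{Proofs of the secondary results}

Let $T_xg$ be the Taylor polynomial of $g$ of degree $\ell$ at $x$. If $|g|_\beta\le L$, the integral form of the remainder and Minkowski's inequality give
\begin{equation}\label{taylor}
\int|g(x+y)-T_xg(x+y)|^2\,dx\le C|y|^{2\beta}.
\end{equation}
Integrating against the kernel $\cK$ in \eqref{tuning} gives the usual bias bound
\begin{equation}\label{bias}
\|g*\cK-g\|_2\le Ch^\beta .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:cond}}

(a) Apply \eqref{bias} with $h=1$. Since $g_k$ is a density, $\|g_k\|_2\le C+\|g_k*\cK^0\|_2\le C+\|\cK^0\|_2$. The diagonal entries of $K^{-1}\int\bg\bg^\top$ are thus at most $B^2/K$.

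(b) Use the functions $\varphi_k,\psi_k$ of Section~\ref{sec:lb}, with two types of groups in nearly equal numbers. In the first model, $g_k=\varphi_k$ and the weights are $(5/8,3/8)$ and $(3/8,5/8)$. In the second,
\[
g_1=(1-\varepsilon)\big(\tfrac34\varphi_1+\tfrac14\varphi_2\big)+\varepsilon\psi_1,\qquad g_2=(1-\varepsilon)\big(\tfrac14\varphi_1+\tfrac34\varphi_2\big)+\varepsilon\psi_2,
\]
and the weights are $(3/4,1/4)$ and $(1/4,3/4)$. For $0<\varepsilon\le1/10$, both models satisfy the assumptions of \citet{FKS} with constants that do not depend on $\varepsilon$. In the second model, the anchor region of $g_k$ is $\{\psi_k>0\}$. The loss between the two models is bounded below, while the total variation distance between their laws is at most $Nn\varepsilon$. Take $\varepsilon=1/(10Nn)$ and apply Le Cam's two-point bound. \qed

\subsection{Proof of Lemma~\ref{lem:anchor}}

(a) A cube of side $w\ge2r$ contains at least $(w/(3r))^d$ bins, up to null sets. So $S_k$ contains at least $3^{-d}ab$ bins. Each has $bG_{jk}\ge a$ and $G_{jl}=0$ for $l\ne k$. Since $\sum_jG_{jk}\le1$, at most half of them have $bG_{jk}>2\cdot3^d/a$. The others form an $\alpha$-anchor system with $\Lambda=0$, for any $\alpha\le3^{-d}a/2$.

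(b) On each bin, let $p_k$ be the $L^2$ projection of $g_k$ onto the polynomials of degree at most $\ell$. Put $e_{jk}=\|g_k-p_k\|_{L^2(\cB_j)}$. Compare $p_k$ with $T_xg_k$, average over $x$ in the bin, and use \eqref{taylor}. This gives the first of the following facts. The other two hold because the projection kernel is bounded by $Cb$ and reproduces constants:
\[
\sum_je_{jk}^2\le Cr^{2\beta},\qquad\sup_{\cB_j}|p_k|\le CbG_{jk},\qquad\int_{\cB_j}p_k=G_{jk}.
\]

Choose $A_k\subset S_k$ of measure $a$. For a constant $\theta>0$, call bin $j$ \emph{$k$-dense} if $|A_k\cap\cB_j|\ge\theta/b$. Let $A_k'$ be the part of $A_k$ outside the $k$-dense bins. Then
\[
a|A_k'|\le\int_{A_k'}|p_k|+\int_{A_k'}|g_k-p_k|\le C\theta+Cr^\beta\le a^2/2
\]
if $\theta$ and $r_0$ are small. So there are at least $ab/2$ bins that are $k$-dense, and each has $bG_{jk}\ge a\theta$.

We use the Remez inequality of \citet{BG}. It states that, for a convex body $\cB\subset\R^d$, a subset $E$ of positive measure and a polynomial $p$ of degree at most $\ell$,
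\[
\sup_\cB|p|\le\big(4d|\cB|/|E|\big)^\ell\sup_E|p| .
\]
Let $j$ be $k$-dense and let $l\ne k$. As $g_l$ vanishes on $A_k\cap\cB_j$, we have $|p_l|\le(2b/\theta)^{1/2}e_{jl}$ on at least half of this set. The Remez inequality gives $\sup_{\cB_j}|p_l|\le Cb^{1/2}e_{jl}$, and hence
\begin{equation}\label{remez}
G_{jl}\le Cb^{-1/2}e_{jl}.
\end{equation}

If a $k$-dense bin is also dense for another index, then \eqref{remez} applies to $G_{jk}\ge a\theta/b$, so that $e_{jk}^2\ge c/b$. For each $k$ there are at most $Cbr^{2\beta}$ such bins, and this is at most $ab/8$ if $r_0$ is small. Remove them, together with the at most $ab/8$ bins that have $bG_{jk}>8/a$. Let $\cA_k$ be the set of remaining $k$-dense bins. These sets are disjoint, and they form an $\alpha$-anchor system for any $\alpha\le\min\{a\theta,a/8\}$. By \eqref{remez},
\[
\Lambda=Kb\|R\|_F^2\le CK\sum_{j,l}e_{jl}^2\le CK^2r^{2\beta},
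\]
which completes the proof. \qed

\end{document}
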